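\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\newcommand{\PD}{\mathrm{PD}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zw}{\mathbb Z^{\omega}}
\newcommand{\F}{\mathbb F}
\newcommand{\RP}{\mathbb RP}
\newcommand{\La}{\Lambda}
\newcommand{\hH}{\widehat H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coker}{coker}

\title[$\PD^3$--Pairs with Arbitrary Boundary]
{Realisation and Decomposition of $\PD^3$--Pairs with Arbitrary Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

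\begin{document}

\begin{abstract}
We determine which triples are fundamental triples of $\PD^3$--pairs, with no restriction on the boundary and without assuming $\pi_1$--injectivity or finite presentability. Turaev's condition alone is not sufficient, but it becomes so when one cohomological condition is added. The criterion is inherited by the pieces of a splitting along a surface. We deduce Dehn's Lemma for $\PD^3$--pairs and decompose every such pair along discs, spheres and projective planes. We also characterise the virtually free fundamental groups of orientable $\PD^3$--complexes, and obtain an indecomposable example with edge group $\Z/6$.
\end{abstract}

\maketitle

\section{Introduction}

Poincar\'e duality pairs retain the homotopy type and the duality of compact manifolds with boundary. In dimension three the boundary is homotopy equivalent to a closed surface \cite{EL,EM}, and we take it to be one. Thus a \emph{$\PD^3$--pair} consists of a connected CW--complex $X$, a closed surface $Y=\partial X\subseteq X$, a character $\omega\colon G=\pi_1(X)\to\{\pm1\}$ and a class $[X]\in H_3(X,Y;\Zw)$, such that $\partial[X]$ is a fundamental class of $Y$ and
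\[ \cap[X]\colon H^r(X,Y;M)\longrightarrow H_{3-r}(X;M^\omega) \]
is an isomorphism for all $r$ and all modules $M$ over $\La=\Z[G]$. The surface $Y$ may be empty, in which case $X$ is a \emph{$\PD^3$--complex}. It may also be disconnected or compressible, and it may contain spheres and projective planes. The group $G$ is of type $FP_2$; we do not assume that it is finitely presentable.

Hendriks \cite{Hendriks} classified $\PD^3$--complexes by their fundamental triples. Turaev \cite{Turaev} determined the triples which occur and deduced a splitting theorem. Bleile \cite{Bleile} carried these results over to pairs with aspherical boundary components. Her realisation and decomposition theorems require $\pi_1$--injectivity, and she asked whether the former survives without it. We prove theorems of all three kinds for arbitrary $\PD^3$--pairs.

Section 2 collects what we need about cap products and sums. A \emph{triple} $((K,Y),\omega,\mu)$ consists of a complex $K$ of type $K(G,1)$, a closed surface $Y\subseteq K$, a character $\omega$ of $G$ restricting to $w_1(Y)$, and a class $\mu\in H_3(K,Y;\Zw)$ whose boundary is a fundamental class of $Y$. A $\PD^3$--pair $(X,Y)$ \emph{realises} the triple, which is then its \emph{fundamental triple}, if there is a map $c\colon X\to K$ which is the identity on $Y$, induces an isomorphism on $\pi_1$, respects $\omega$ and takes $[X]$ to $\mu$.

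\smallskip

Section 3 contains the classification, in the form needed later.

\begin{theorem}[CLASSIFICATION]\label{class}
If $(X,Y)$ and $(X',Y)$ realise the same triple through $c$ and $c'$, then there is a homotopy equivalence $f\colon X\to X'$ which is the identity on $Y$ and satisfies $c'f\simeq c$ and $f_*[X]=[X']$.
\end{theorem}

For aspherical boundary components the classification is in \cite{Bleile}. It is quoted without that restriction in \cite{HAsph}, where it is attributed to Hendriks, so we claim no priority for it.

\smallskip

Section 4 contains the main result. We write $\nu(\mu)$ for Turaev's homotopy class of module homomorphisms, whose definition is recalled there.

\begin{theorem}[REALISATION]\label{real}
For a triple $((K,Y),\omega,\mu)$ with $G$ finitely generated, the following are equivalent.
\begin{itemize}
\item[(i)] The triple is realised by a $\PD^3$--pair.
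\item[(ii)] For every $\La$--module $M$,
\begin{align*}
\cap\mu&\colon H^1(K,Y;M)\to H_2(K;M^\omega)\quad\text{is surjective, and}\\
\cap\mu&\colon H^2(K,Y;M)\to H_1(K;M^\omega)\quad\text{is injective.}
\end{align*}
\item[(iii)] $G$ is of type $FP_2$, $\nu(\mu)$ is a class of homotopy equivalences of modules, and the restriction $H^1(G;\La)\to H^1(Y;\La)$ is surjective.
\end{itemize}
\end{theorem}

In the $\pi_1$--injective case $H^1(Y;\La)=0$, and we recover the theorems of Turaev and Bleile. In general the last condition in (iii) cannot be omitted (Example~\ref{counter}).

\smallskip

Section 5 uses the fact that (ii) is well suited to Mayer--Vietoris arguments. The terms in the next statement are made precise in Definition~\ref{splitdef}.

\begin{theorem}[SPLITTING]\label{split}
Let $(X,Y)$ realise $((K,Y),\omega,\mu)$. A splitting of $(K,Y)$ along a compact $\pi_1$--injective surface $\Sigma$ is induced by a splitting of $(X,Y)$ into $\PD^3$--pairs if and only if it is admissible for $\mu$. Admissibility is automatic when every closed component of $\Sigma$ is a sphere.
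\end{theorem}

The cases $\Sigma=S^2$ and $\Sigma=D^2$ give the two Decomposition Theorems of \cite{Bleile} with all their restrictions removed. We then show that there are enough splittings.

\begin{theorem}[DEHN'S LEMMA]\label{dehn}
If $(X,Y)$ is a $\PD^3$--pair and $\gamma\subset Y$ is a simple closed curve which is null--homotopic in $X$, then $(X,Y)$ splits along a disc with boundary $\gamma$.
\end{theorem}

\begin{theorem}[DECOMPOSITION]\label{decomp}
Every $\PD^3$--pair can be split successively along finitely many discs, spheres and projective planes into $\PD^3$--pairs with $\pi_1$--injective boundary, each of which becomes one of the following when its boundary spheres are capped off:
\begin{itemize}
\item[(1)] an orientable $\PD^3$--complex whose fundamental group is virtually free and freely indecomposable;
\item[(2)] $\RP^2\times[0,1]$;
\item[(3)] a pair with one--ended fundamental group whose orientation cover, with its boundary spheres capped off, is aspherical.
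\end{itemize}
\end{theorem}

Finally, Section 6 determines the pieces of type (1).

\begin{theorem}[VIRTUALLY FREE GROUPS]\label{vfree}
A finitely generated virtually free group $G$ is the fundamental group of an orientable $\PD^3$--complex if and only if every subgroup of prime order has finite normaliser and every finite subgroup has cohomological period dividing $4$.

In that case, let $C_1,\dots,C_r$ represent the conjugacy classes of subgroups of prime order, with orders $p_j$ and normalisers $N_j$. Then
\[ H_3(G;\Z)\cong\textstyle\bigoplus_j H_3(N_j;\Z)_{(p_j)}, \]
and a class is realised if and only if each of its components generates the corresponding cyclic summand.
\end{theorem}

The closest earlier work is Hillman's. In \cite{HComp} he obtains a realisation theorem for compressible aspherical boundary, provided that $G$ has a sufficiently large free factor and no orientation reversing involution. He notes there that the surjectivity in (iii) is necessary, and he leaves the case of projective planes open. The preprint \cite{Bleile2} announces that the necessary conditions of \cite{Bleile} suffice when the boundary is aspherical. We have not seen its full text and do not use it; Example~\ref{counter} shows that something beyond Turaev's condition is required.

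In \cite{HAsph} Hillman uses a theorem of Davis and Hillman \cite{DH} on removing $1$--handles to show that pairs with $X$ aspherical are ``well--built'', and he asks whether all pairs are. Corollary~\ref{wellbuilt} gives a positive answer in the absence of orientation reversing involutions, a restriction which $\RP^2\times[0,1]$ shows cannot be dropped. Theorem~\ref{decomp} covers the remaining case, and supplies the projective plane theorem whose lack is noted in \cite{HCent}. It builds on the results of Crisp \cite{Crisp1,Crisp2} and Hillman \cite{HNonor} about torsion and loops. The necessity in Theorem~\ref{vfree} is due to Crisp and Hillman \cite{Crisp1,HIndec}. Sufficiency was known when all nontrivial edge groups have order two, and the existence of an example with edge group $\Z/6$ was left open in \cite{HIndec,HQuest}. Example~\ref{six} provides one. We do not decide whether the aspherical complexes in (3) are homotopy equivalent to manifolds.

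\section{Triples, Cap Products and Sums}

Modules are left $\La$--modules unless stated otherwise. We regard them as local systems and restrict them to subspaces without change of notation. We put $M^\omega=M\otimes\Zw$, so that $H_i(K;M^\omega)=\Tor_i^\La(\Zw,M)$ and $\La^\omega\cong\La$. The dual $A^*=\Hom_\La(A,\La)$ is a right module, which is converted by $g\mapsto\omega(g)g^{-1}$ when a left module is needed. A map respecting $\omega$ is understood to come with an isomorphism of the systems $\Zw$. We write $C(X)$ and $C(X,Y)$ for the cellular chain complexes of the universal cover.

We use the following standard facts \cite{Wall1,Wall2}, \cite[\S2]{Bleile}. The cap products with a class in $H_3(X,Y;\Zw)$ and with its boundary map the cohomology sequence of $(X,Y)$ to its homology sequence, commuting up to sign. If the chain complexes are homotopy equivalent to finite complexes of finitely generated projective modules, as they are for a $\PD^3$--pair, then the two cap products
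\[ \varphi\colon C(X,Y)^{3-*}\to C(X),\qquad \psi\colon C(X)^{3-*}\to C(X,Y) \]
are dual to each other up to sign and chain homotopy.

\begin{observation}\label{algebraic}
Our triples carry the same information as those of \cite{Bleile}. There $Y$ is replaced by the union $B\supseteq Y$ of the spaces $K(\pi_1(Y_i),1)$ of its components, and $\mu$ by its image $\bar\mu\in H_3(K,B;\Zw)$. We have $H_3(B;\Zw)=0$ and $H_2(B,Y;\Zw)=0$. By the exact sequence of $(K,B,Y)$, the classes $\mu$ with $\partial\mu=[Y]$ therefore correspond bijectively to the classes $\bar\mu$ whose boundary is the image of $[Y]$. A homotopy equivalence $(K,B)\to(K',B')$ can be deformed so as to restrict to a homeomorphism $Y\to Y'$. Its degree can be prescribed on each sphere, by using a reflection. It can also be prescribed on each projective plane, by using a self--homotopy of $\RP^2\to\RP^\infty$ whose track is the nontrivial loop.
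\end{observation}

\begin{lemma}\label{recog}
Let $X$ be connected, let $Y\subseteq X$ be a closed surface, and suppose that $C(X,Y)$ is homotopy equivalent to a complex of finitely generated projective modules in degrees $0,\dots,3$. Let $[X]\in H_3(X,Y;\Zw)$ have a fundamental class of $Y$ as its boundary. If $H^2(X,Y;\La)=0$ and $\cap[X]\colon H^3(X,Y;\La)\to H_0(X;\La)$ is an isomorphism, then $(X,Y)$ is a $\PD^3$--pair.
\end{lemma}

\begin{proof}
Since $H_1(X;\La)=0$, the map $\varphi$ induces isomorphisms on $H_0$ and $H_1$. So does $\psi$, by duality for $Y$ and the Five Lemma. Thus the mapping cones of $\varphi$ and $\psi$ are both homotopy equivalent to complexes in degrees $\geq2$. If $D$ is the cone of $\varphi$, then the cone of $\psi$ is $D^{4-*}$. Hence $D$ is homotopy equivalent to a finitely generated projective module $N$ in degree $2$.

As $H^2(X,Y;\La)=0$, the map $H_2(X;\La)\to N$ is onto. A section, lifted to cycles, gives a chain homotopy equivalence
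\[ (\varphi,s)\colon C(X,Y)^{3-*}\oplus N[2]\longrightarrow C(X). \]
Dualising gives $H^2(X;\La)\cong H_1(X,Y;\La)\oplus N^*$, with first component $\pm\psi_*$. But $\psi_*$ is injective. So $N=0$, and $\varphi$ is a chain homotopy equivalence.
\end{proof}

Now let $W'$ have finitely many components, let $Y'\subseteq W'$ be a closed surface, and let $\mu'\in H_3(W',Y';\Zw)$ have a fundamental class as its boundary. Let $i_0,i_1\colon\Sigma\to Y'$ be embeddings of a compact surface with disjoint images. Put
\[ W=W'\cup(\Sigma\times[0,1]),\qquad
Y=\overline{Y'\setminus(i_0\Sigma\cup i_1\Sigma)}\cup(\partial\Sigma\times[0,1]), \]
and suppose that $W$ is connected. The system $\Zw$ extends over $W$ in such a way that $\mu=\mu'+[\Sigma\times[0,1]]$ is a class in $H_3(W,Y;\Zw)$. We call $(W,Y)$ the \emph{sum along $\Sigma$}. By excision, the sequences of $(W,Y\cup(\Sigma\times[0,1]),Y)$ and of $(W,W')$ form a ladder
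\begin{equation}\label{ladder}
\begin{array}{ccccccc}
H^r(W',Y')&\!\to\!&H^r(W,Y)&\!\to\!&H^r(\Sigma,\partial\Sigma)&\!\to\!&H^{r+1}(W',Y')\\[2pt]
\downarrow{\scriptstyle\cap\mu'}&&\downarrow{\scriptstyle\cap\mu}&&\downarrow{\scriptstyle\cong}&&\downarrow{\scriptstyle\cap\mu'}\\[2pt]
H_{3-r}(W')&\!\to\!&H_{3-r}(W)&\!\to\!&H_{2-r}(\Sigma)&\!\to\!&H_{2-r}(W').
\end{array}
\end{equation}
The coefficients are a $\pi_1(W)$--module $M$ above and $M^\omega$ below. The ladder commutes up to sign, and its third map is duality for $\Sigma$. In particular, a sum of $\PD^3$--pairs is a $\PD^3$--pair \cite[Theorem 2.1]{Wall1}. A $\PD^3$--pair \emph{splits along $\Sigma$} if it is orientedly homotopy equivalent, relative to its boundary, to a sum of $\PD^3$--pairs along $\Sigma$. We allow $\Sigma$ to be non--separating.

\section{Classification Relative to the Boundary}

We use obstruction theory; compare \cite{BB} for the closed case. A non--empty boundary shortens the argument, because it determines the degree.

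\begin{proof}[Proof of Classification]
For $Y=\emptyset$ this is Hendriks' theorem \cite{Hendriks,Turaev}, which is proved without finiteness assumptions in \cite[\S3]{Bleile}. Let $Y\neq\emptyset$.

Turn $c'$ into a fibration. Its fibre is simply connected, with second homotopy group $\pi=\pi_2(X')$, and the inclusion $Y\subseteq X'$ gives a section over $Y$. Let $k\in H^3(K,Y;\pi)$ be the primary obstruction to extending this section. Then $c'^*k=0$, so in $H_0(K;\pi^\omega)$ we have
\[ c_*(c^*k\cap[X])=k\cap\mu=c'_*(c'^*k\cap[X'])=0. \]
Since $c_*$ is bijective on $H_0$, duality gives $c^*k=0$. The higher obstructions to lifting $c$ lie in groups $H^r(X,Y;-)$ with $r\geq4$, and these vanish. We obtain $f\colon X\to X'$ with $f|_Y=\mathrm{id}$ and $c'f\simeq c$.

The group $H_3(X',Y;\Zw)$ is generated by $[X']$, so $f_*[X]=d[X']$. Taking boundaries gives $d=1$. As $f$ is an isomorphism on $\pi_1$, it induces isomorphisms $H^r(X',Y;\La)\to H^r(X,Y;\La)$ for $r\leq1$. By duality it induces isomorphisms on $H_2(-;\La)$ and $H_3(-;\La)$. Whitehead's Theorem completes the proof.
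\end{proof}

\section{Realisation of Triples by $\PD^3$--Pairs}

Fix a triple with $G$ finitely generated, and choose $K$ with finite $1$--skeleton. The group $G$ is of type $FP_2$ precisely when $R=\partial C_2(K)$ is finitely generated.

\begin{lemma}\label{fp2}
Condition {\rm(ii)} implies that $G$ is of type $FP_2$.
\end{lemma}

\begin{proof}
Let $R_\alpha$ run through the finitely generated submodules of $R$, so that $\varinjlim R/R_\alpha=0$. Homology commutes with direct limits, so (ii) gives $\varinjlim H^2(K,Y;R/R_\alpha)=0$. As $Y$ is finite, also $\varinjlim H^2(K;R/R_\alpha)=0$. Hence for some $\alpha$ the cocycle $C_2(K)\to R/R_\alpha$ is a coboundary, that is, the projection $R\to R/R_\alpha$ extends to $C_1(K)$. The extension has finitely generated image, which vanishes in some $R/R_\beta$. Then $R=R_\beta$.
\end{proof}

Assume now that $G$ is of type $FP_2$. Select finitely many $2$--cells, including those of $Y$, whose boundaries generate $R$. After wedging on $3$--balls, each with one $2$--cell and one $3$--cell, we may assume that infinitely many $2$--cells are not selected. Each of these differs from a cycle by a chain in the selected cells. These cycles form a basis of a free summand $E$ of $C_2(K)$ of infinite rank. They bound in $C(K)$, so there is a direct sum decomposition
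\[ C(K,Y)=A\oplus(E\stackrel{=}{\longrightarrow}E). \]
The second summand lies in degrees $3$ and $2$, the modules $A_0,A_1,A_2$ are finitely generated and free, and $A_3=\partial^{-1}A_2$.

Let $J$ be the kernel of the twisted augmentation $\La\to\Zw$. Choose $x\in A_3$ representing $\mu$, so that $\partial x\in JA_2$. Put
\[ F=\coker(A_1^*\to A_2^*),\qquad \nu\colon F\to J,\quad [\alpha]\mapsto\alpha(\partial x). \]
Both $F$ and $J$ are finitely presented right modules. After changing sides, $\nu$ represents Turaev's class $\nu(\mu)$. It is a \emph{homotopy equivalence} if it is invertible modulo homomorphisms which factor through projective modules. This property does not depend on the choices made \cite{Turaev,Bleile,HComp}.

We may assume that $\nu$ is surjective. Indeed, let $j_1,\dots,j_m$ generate $J$. Wedge on $m$ more balls with $3$--cells $d_k$, include their cells in $A$, and replace $x$ by $x+\sum j_kd_k$. We put $P=\ker\nu$.

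The following construction is essentially Turaev's. We start from chains in $A_3$ rather than from relative $2$--cycles, so that no injectivity is needed to find attaching maps.

\begin{lemma}\label{build}
Let $Q$ be finitely generated projective and let $\sigma\colon Q\to A_3$ be a homomorphism. There is a complex $X$ with $2$--skeleton $K^{[2]}$, and a map $c\colon X\to K$ extending the inclusion of $K^{[2]}$, such that $C(X,Y)$ is the direct sum of $E\stackrel{=}{\to}E$ and
\[ \La e\oplus Q\xrightarrow{(\partial x,\,\partial\sigma)}A_2\longrightarrow A_1\longrightarrow A_0. \]
The chain $e$ defines a class $[X]\in H_3(X,Y;\Zw)$ with $c_*[X]=\mu$.
\end{lemma}

\begin{proof}
The module $Q\oplus E$ is free, since $E$ is free of infinite rank. Map $\La e\oplus Q\oplus E$ to $C_3(K)=A_3\oplus E$ by $x$, $\sigma$ and the identity. By the Hurewicz Theorem, $\pi_3(K,K^{[2]})\cong C_3(K)/\partial C_4(K)$. So $e$ and the elements of a basis of $Q\oplus E$ determine maps $(D^3,S^2)\to(K,K^{[2]})$. Attach $3$--cells along their boundaries, and use the maps themselves to define $c$.
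\end{proof}

\begin{lemma}\label{capnu}
Let $M$ be a $\La$--module.
\begin{itemize}
\item[(a)] The map $\cap\mu\colon H^1(K,Y;M)\to H_2(K;M^\omega)$ is surjective if and only if $P\otimes_\La M\to F\otimes_\La M$ is injective.
\item[(b)] The group $H^2(K,Y;M)$ is the kernel of $\delta\colon F\otimes_\La M\to\Hom_\La(A_3,M)$. On it, $\cap\mu$ is the restriction of $\pm\nu\otimes1$, where $H_1(K;M^\omega)$ is regarded as a subgroup of $J\otimes_\La M$.
\item[(c)] We have $H_2(K,Y;\La)=F^*/\partial A_3$. Every class in the image of the map $\cap\mu\colon H^1(K;\La)\to H_2(K,Y;\La)$ is represented by an element of $F^*$ which vanishes on $P$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{build} with $Q=0$. The dual of the resulting relative chain complex is homotopy equivalent to
\[ S\colon\quad A_0^*\to A_1^*\to A_2^*\to\La, \]
placed in degrees $3,\dots,0$, and $H_0(S)=\La/J=\Zw$. Cap product with $[X]$, followed by $c_*$, is a chain map from $S$ to a projective resolution of $\Zw$ which induces $\pm\mathrm{id}$ on $H_0$. Up to sign and homotopy there is only one such map. We may therefore use a resolution $L$ with $L_0=\La$, and a chain map which is the identity in degree $0$. It induces $\nu$ from $F=\coker(S_2\to S_1)$ to $J=\coker(L_2\to L_1)$. This proves (b).

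On $H^1(K,Y;M)=H_2(S\otimes_\La M)$ the cap product is, up to sign, the composite
\[ H_2(S\otimes_\La M)\twoheadrightarrow\Tor_1(F,M)\xrightarrow{\nu_*}\Tor_1(J,M)=H_2(K;M^\omega). \]
Now (a) follows from the $\Tor$ sequence of $0\to P\to F\to J\to0$.

Finally, $F^*=\ker(A_2\to A_1)$, and the cap product in (c) is induced by the dual of $S\to L$. A $1$--cocycle of $L$ with values in $\La$ is a homomorphism $J\to\La$, and the dual map takes it to its composite with $\nu$.
\end{proof}

\begin{proof}[Proof of Realisation]
(i) $\Rightarrow$ (ii). The map $c$ is $2$--connected. Hence $c^*$ is bijective on $H^1(-,Y;M)$ and injective on $H^2(-,Y;M)$, while $c_*$ is bijective on $H_1$ and surjective on $H_2$. Now apply duality in $X$.

(ii) $\Rightarrow$ (iii). By Lemma~\ref{fp2} the discussion above applies. By Lemma~\ref{capnu}(a), $P$ is a pure submodule of $F$. The quotient $J$ is finitely presented, so $\nu$ splits and $P$ is finitely presented. By Lemma~\ref{capnu}(b), $\delta$ embeds $P\otimes_\La M$ in $\Hom_\La(A_3,M)$, naturally in $M$. The latter functor preserves injections. Thus $P$ is flat, hence projective, and $\nu$ is a homotopy equivalence. Moreover $H^2(K,Y;\La)$ embeds in $H_1(K;\La)=0$, so $H^1(K;\La)\to H^1(Y;\La)$ is onto.

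(iii) $\Rightarrow$ (i). The surjection $\nu$ induces isomorphisms on $\Ext^1(-,N)$ for all $N$. Taking $N=P$ shows that $\nu$ splits, and then $\Ext^1(P,-)=0$. So $P$ is a finitely generated projective summand of $F$.

Since $K$ is aspherical, $\partial\colon H_2(K,Y;\La)\to H_1(Y;\La)$ is an isomorphism. Up to sign, it identifies $\cap\mu\colon H^1(K;\La)\to H_2(K,Y;\La)$ with restriction to $Y$ followed by duality in $Y$. This cap product is therefore surjective. By Lemma~\ref{capnu}(c), the composite
\[ A_3\stackrel{\partial}{\longrightarrow}F^*\longrightarrow P^* \]
is surjective. Let $\sigma$ be a section of it, and apply Lemma~\ref{build} with $Q=P^*$.

The last coboundary of the resulting complex induces a map
\[ (\nu,\rho)\colon F\longrightarrow\La\oplus Q^*=\La\oplus P, \]
and $\rho|_P=\mathrm{id}$ by the choice of $\sigma$. So this map is injective, with image $J\oplus P$. Thus $H^2(X,Y;\La)=0$, and $H^3(X,Y;\La)\cong\La/J$ is generated by the cochain dual to $e$. Cap product with $[X]$ takes this cochain to a generator of $H_0(X;\La)$. As $\partial[X]=\partial\mu$, Lemma~\ref{recog} shows that $(X,Y)$ is a $\PD^3$--pair.
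\end{proof}

\begin{example}\label{counter}
Let $G=\Z$ and $\omega=1$. Let $Y$ be the orientable surface of genus $g\geq2$, with $\pi_1(Y)\to G$ onto. There is a unique $\mu$ with $\partial\mu=[Y]$. Since $H_i(K,Y;\La)=0$ for $i\leq1$, the sequence $A_2\to A_1\to A_0\to0$ is split exact and $F$ is projective. So is $J$, and hence $\nu$ is a homotopy equivalence. However $H^1(G;\La)\cong\Z$, while $H^1(Y;\La)$ has rank $2g-2$ over $\La$. So the triple is not realised, and the Realisation Theorem of \cite{Bleile} becomes false if $\pi_1$--injectivity is simply deleted.
\end{example}

\section{Splitting and Decomposition of $\PD^3$--Pairs}

Throughout this section $(X,Y)$ is a $\PD^3$--pair realising $((K,Y),\omega,\mu)$.

\subsection{Splitting along a Surface}

Let $K'$ be a finite disjoint union of aspherical complexes, and let $Y'\subseteq K'$ be a closed surface. Let $i_0,i_1\colon\Sigma\to Y'$ be as in Section 2, and suppose that both are $\pi_1$--injective into $K'$ on every component $\Sigma_j$. Put $W=K'\cup(\Sigma\times[0,1])$.

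Suppose that the surface in $W$ obtained from $Y'$ as in Section 2 is $Y$, that $W$ is connected, and that we are given a map $W\to K$ which is the identity on $Y$ and an isomorphism on $\pi_1$. The universal cover of $W$ is a tree of contractible spaces, joined along surfaces which are contractible or spheres. So it is homotopy equivalent to a wedge of $3$--spheres, and $W\to K$ is $3$--connected. Hence $\mu$ lifts to a class $\tilde\mu\in H_3(W,Y;\Zw)$. Denote its image in
\[ H_3(W,K'\cup Y;\Zw)\cong\textstyle\bigoplus_jH_2(\Sigma_j,\partial\Sigma_j;\Zw) \]
by $(z_j)$.

\begin{definition}\label{splitdef}
These data form a \emph{splitting of $(K,Y)$ along $\Sigma$}. It is \emph{admissible} if $\tilde\mu$ can be chosen so that every $z_j$ is a fundamental class of $\Sigma_j$. It is \emph{induced by a splitting of $(X,Y)$} if the components of $(K',Y')$ underlie the fundamental triples of $\PD^3$--pairs whose sum along $\Sigma$ is orientedly homotopy equivalent to $(X,Y)$, relative to $Y$ and compatibly with the maps to $K$.
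\end{definition}

\begin{observation}\label{adjust}
If $\partial\Sigma_j\neq\emptyset$, then $\partial\mu=[Y]$ implies that $\partial z_j$ is a fundamental class of $\partial\Sigma_j$. So $z_j$ is a fundamental class.

If $\Sigma_j$ is covered by $S^2$, cap off $S^2\times[0,1]\to W$ by null--homotopies in $K'$. This gives a $3$--sphere in $W$, which we may add to $\tilde\mu$. Doing so changes only $z_j$. The change is $\pm[\Sigma_j]$ if $\Sigma_j=S^2$, and $\pm2[\Sigma_j]$ if $\Sigma_j=\RP^2$ and $\omega|_{\Sigma_j}\neq1$. So spheres impose no condition, and for such a projective plane the condition is that $z_j$ be odd.
\end{observation}

\begin{proof}[Proof of Splitting]
If the splitting is induced, the fundamental class of the sum gives a suitable lift. Conversely, let $\tilde\mu$ be a suitable lift. It is represented by a chain $x'+[\Sigma\times[0,1]]$ with $x'$ in $K'$, and $\partial x'$ is then a fundamental cycle of $Y'$. Thus $\tilde\mu=\mu'+[\Sigma\times[0,1]]$, and we have the ladder \eqref{ladder} with $W'=K'$. Since $W\to K$ is $3$--connected, $(W,Y)$ and $\tilde\mu$ satisfy (ii). Let $M$ be a $\La$--module. We ignore signs.

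Suppose that $a\in H^2(K',Y')$ and $a\cap\mu'=0$. The image of $a$ in $H^2(W,Y)$ vanishes by (ii), so $a=\delta u$ with $u\in H^1(\Sigma,\partial\Sigma)$. The class $u\cap[\Sigma]$ vanishes in $H_1(K')$, so it comes from $H_2(W)$. By (ii) it comes from $H^1(W,Y)$. Hence $u$ extends to $(W,Y)$, and $a=0$.

Now let $b\in H_2(K')$. By (ii), its image in $H_2(W)$ is $v\cap\tilde\mu$ for some $v\in H^1(W,Y)$. The restriction of $v$ to $(\Sigma,\partial\Sigma)$ is dual to the image of $b$ in $H_1(\Sigma)$, which is zero. So $v$ comes from some $a\in H^1(K',Y')$. Then $b-a\cap\mu'$ comes from $H_2(\Sigma)\cong H^0(\Sigma,\partial\Sigma)$, and so lies in the image of $\cap\mu'$. Hence so does $b$.

Thus each component of $(K',Y')$, with group $G_v\leq G$ say, satisfies (ii) for modules restricted from $G$. Every $G_v$--module is a summand of the restriction of its induced module, so (ii) holds for all $G_v$--modules. The group $G_v$ is finitely generated, because $G$ and the edge groups $\pi_1(\Sigma_j)$ are. By Theorem~\ref{real}, each component is realised by a $\PD^3$--pair. The sum of these pairs along $\Sigma$ realises $((K,Y),\omega,\mu)$, and Theorem~\ref{class} identifies it with $(X,Y)$. The last assertion follows from Observation~\ref{adjust}.
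\end{proof}

\subsection{Discs}

A \emph{cut} in a connected graph is a set of vertices whose \emph{coboundary}, the set of edges joining it to its complement, is finite. We need the following theorem of Dicks and Dunwoody \cite[II.2.20]{DD}. If $G$ acts on the graph and $n\geq1$, then the Boolean ring generated by the cuts with at most $n$ coboundary edges is generated by a $G$--invariant nested family of such cuts. The use of $H^1(G;\La)$ to detect free factors in the next proof goes back to Dunwoody \cite[IV.5.3]{DD}. It was applied to non--separating boundary curves in \cite{HComp}.

\begin{proof}[Proof of Dehn's Lemma]
Since $\omega(\gamma)=1$, the curve has a neighbourhood $\gamma\times[0,1]$ in $Y$. We may assume that $K$ contains $V=Y\cup(D^2\times[0,1])$, where $\partial D^2=\gamma$. Let $Y'\subset V$ be the surface obtained from $Y$ by surgery on $\gamma$, and put $a=\{0\}\times[0,1]$. Then $V$ deformation retracts onto $Y'\cup a$. From $H^1(V,Y;\La)=0$ and $H^2(K,Y;\La)=0$ we get $H^2(K,V;\La)=0$. Therefore
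\[ H^1(K,Y';\La)\longrightarrow H^1(Y'\cup a,Y';\La)=\La \]
is surjective.

Choose $K$ with finite $1$--skeleton and with $a$ as an edge, and fix a lift $\tilde a$. We obtain a finitely supported integral $1$--cocycle on $\widetilde K$ which is $1$ on $\tilde a$, and which vanishes on the other lifts of $a$ and on the preimage $\widetilde Y'$ of $Y'$. It is the coboundary of a function $f$ on the vertices. Let $\Gamma$ be the graph obtained from the $1$--skeleton of $\widetilde K$ by collapsing its intersection with each component of $\widetilde Y'$ to a vertex. For suitable $t$, the set $\{f\geq t\}$ is a cut in $\Gamma$ whose coboundary consists of $\tilde a$ and, say, $m$ edges which are not lifts of $a$.

Replace each lift of $a$ by $m+1$ parallel edges, and apply the theorem above with $n=2m+1$. Some member $Z$ of the nested family separates the ends of $\tilde a$. It separates the ends of no other lift, because $2(m+1)>n$.

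The translates of $Z$ are nested, and only finitely many of them separate two given vertices. They are therefore the edges of a $G$--tree $T$, and there is an equivariant map from the vertices of $\Gamma$ to those of $T$ under which $gZ$ separates two vertices exactly when the corresponding edge separates their images \cite[II.1]{DD}. An element preserving $\{Z,Z^c\}$ fixes $\tilde a$ and so is trivial. Hence $G$ permutes the edges of $T$ freely and transitively. The ends of $\tilde a$ are separated by just one translate of $Z$, so they map to adjacent vertices.

Let $K'$ be the union of Eilenberg--Mac\,Lane spaces for the one or two vertex groups of $G\backslash T$. Its induced $G$--cover is a union of contractible spaces indexed by the vertices of $T$. Each component of $\widetilde Y'$ has been assigned a vertex, equivariantly, so we may map it equivariantly into the corresponding space. After passing to a mapping cylinder we have $Y'\subseteq K'$. Attaching the lifts of $a$ gives a tree of contractible spaces over $T$. Thus $K'\cup a$ is a $K(G,1)$ which induces the same $G$--cover of $Y'\cup a$ as $K$ does. So it is homotopy equivalent to $K$ relative to $Y'\cup a$. Thickening $a$ gives a splitting of $(K,Y)$ along a disc bounded by $\gamma$, and Theorem~\ref{split} applies.
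\end{proof}

\subsection{Torsion and Loops}

By Dunwoody's accessibility theorem \cite[VI.6.3]{DD}, the $FP_2$ group $G$ acts on a tree $T$, without inversions and with finite quotient, so that the edge stabilisers are finite and the vertex stabilisers are finitely generated and either finite or one--ended. Let $\mathcal E$ be the set of edges, and $\mathcal V$ the set of vertices with finite stabiliser. If $G$ is infinite, the Mayer--Vietoris sequence gives an exact sequence
\begin{equation}\label{ends}
0\to\Z[\mathcal V]\stackrel{\delta}{\longrightarrow}\Z[\mathcal E]\to\Pi\to0,\qquad \Pi=H^1(G;\La),
\end{equation}
in which $\delta$ is the coboundary of $T$.

The next two results, and the method, are due to Crisp \cite{Crisp1,Crisp2} and Hillman \cite{HIndec,HNonor}. We include proofs so that no assumption of orientability or finite presentability enters.

\begin{lemma}\label{torsion}
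\hfill
\begin{itemize}
\item[(a)] A subgroup $C\leq\ker\omega$ of prime order has finite normaliser in $G$, and lies in no finitely generated one--ended subgroup.
\item[(b)] A finite subgroup of $\ker\omega$ has cohomological period dividing $4$.
\item[(c)] A finite subgroup of $G$ not contained in $\ker\omega$ has order $2$.
\end{itemize}
\end{lemma}

\begin{proof}
As $X$ is a retract of its double, we may assume that $Y=\emptyset$. If $G$ is finite, then $\widetilde X\simeq S^3$, $\omega=1$ and the period divides $4$ \cite{Wall1}. So let $G$ be infinite. The only reduced homology of $\widetilde X$ is then the torsion free module $H_2(\widetilde X)\cong\Pi^\omega$. Since $C(X)$ is homotopy equivalent to a finite projective complex, the Tate cohomology of any finite $H\leq G$ satisfies
\begin{equation}\label{shift}
\hH^i(H;\Pi\otimes k)\cong\hH^{i-3}(H;k^\omega),\qquad k=\Z\text{ or }\F_2.
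\end{equation}

(a) Let $|C|=p$. By \eqref{shift}, $\hH^{-1}(C;\Pi)\neq0$. By \eqref{ends}, this group is the kernel of the coboundary $\F_p[\mathcal V^C]\to\F_p[\mathcal E^C]$ of the fixed tree $T^C$. So $T^C$ carries a nonzero constant function with finite support in $\mathcal V$. That is, $T^C$ is finite and all its vertices have finite stabilisers. The normaliser of $C$ preserves $T^C$, and so is finite. A finitely generated one--ended subgroup fixes a vertex of $T$, and so cannot contain $C$.

For (b) and (c), let $T_0$ be a finite $H$--invariant subtree with vertices in $\mathcal V$. Call the components of $T\setminus T_0$ \emph{branches}. Each is attached to $T_0$ by a single edge. Restricting cochains to $T_0$ in \eqref{ends} gives an exact sequence $0\to\Z\to U\to\Pi\to0$, where
\[ U=\coker(\Z[\mathcal V\setminus T_0]\to\Z[\mathcal E\setminus T_0]) \]
is a direct sum indexed by the branches. With \eqref{shift} we obtain the exact sequence
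\begin{equation}\label{tate}
\hH^i(H;k)\to\hH^i(H;U\otimes k)\to\hH^{i-3}(H;k^\omega)\to\hH^{i+1}(H;k)\to\cdots.
\end{equation}
If a Sylow $p$--subgroup of $H$ permutes the branches freely, it follows that
\begin{equation}\label{period}
\hH^0(H;\Zw)_{(p)}\cong\hH^4(H;\Z)_{(p)}.
\end{equation}

(b) For $1\neq H\leq\ker\omega$, let $T_0$ be the union of the trees $T^C$ with $C\leq H$ of prime order. It is connected, since they all contain $T^H$. The group $H$ permutes the branches freely, so $\hH^4(H;\Z)\cong\Z/|H|$. This proves (b) \cite[VI.9]{Brown}.

(c) Suppose that $|H|>2$ and $\omega(H)\neq1$. Choose $g\in H$ of $2$--power order with $\omega(g)=-1$. If $g^2\neq1$, replace $H$ by $\langle g\rangle$, let $C$ be its subgroup of order $2$, and put $p=2$. If $g^2=1$, choose $h\neq1$ in $H\cap\ker\omega$. Either $g$ centralises $h$, or it inverts $h^{-1}ghg\neq1$. So $g$ normalises a subgroup $C\leq\ker\omega$ of prime order $p$, and we replace $H$ by $C\langle g\rangle$.

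Unless $H\cong(\Z/2)^2$, the group $H$ is now cyclic, or dihedral of order $2p$ with $p$ odd. Then $\hH^4(H;\Z)_{(p)}\neq0$ while $\hH^0(H;\Zw)=0$. This contradicts \eqref{period} for $T_0=T^C$.

If $H\cong(\Z/2)^2$, take $T_0=T^H\subseteq T^C$ and $k=\F_2$. No branch is fixed by $H$. So, apart from a summand induced from the trivial group, $U\otimes k$ is the sum of modules $\Ind_{\langle\tau\rangle}^HU_\tau$ over the three involutions $\tau$. Put $d_\tau=\dim\hH^4(\langle\tau\rangle;U_\tau)$. The restriction of $U\otimes k$ to $\langle\tau\rangle$ has two copies of $U_\tau$ as summands, so \eqref{tate} for $\langle\tau\rangle$ gives $2d_\tau\leq2$. Hence $\dim\hH^4(H;U\otimes k)=\sum d_\tau\leq3$. But $\hH^0(H;k)$ and $\hH^4(H;k)$ have dimensions $1$ and $5$, so \eqref{tate} for $H$ shows that this dimension is at least $4$.
\end{proof}

\begin{proposition}[Crisp's Loop Theorem]\label{loop}
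If a component of $Y$ is not $\pi_1$--injective, then some essential simple closed curve in $Y$ is null--homotopic in $X$.
\end{proposition}

\begin{proof}
The preimage $\widetilde Y\subseteq\widetilde K$ is an orientable surface with a component which is not simply connected. So $H^1(Y;\La)\cong H_1(\widetilde Y)\neq0$, and by Theorem~\ref{real} the restriction $\Pi\to H^1(Y;\La)$ is nonzero.

Choose an equivariant map $\widetilde K\to T$ whose restriction to $\widetilde Y$ is transverse to the midpoints of the edges. The preimage in $\widetilde Y$ of a midpoint is a compact $1$--manifold, since edge stabilisers are finite. It is dual to the restriction of the corresponding generator of $\Pi$ in \eqref{ends}. So one of these $1$--manifolds has an essential component. Its image $\gamma\subset Y$ is an essential two--sided simple closed curve which has finite order in $G$.

Form the sum of $X$ and $S^1\times S^1\times[0,1]$ along an annulus, identifying a neighbourhood of $\gamma$ with an essential boundary annulus. The result is a $\PD^3$--pair with group $G*_{\langle\gamma\rangle}(\langle\gamma\rangle\times\Z)$. In it, $\gamma$ preserves orientation and has infinite centraliser. By Lemma~\ref{torsion}(a), $\gamma=1$ in $G$.
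\end{proof}

\subsection{The Decomposition}

\begin{proof}[Proof of Decomposition]
\emph{Discs.} As long as the boundary of some piece is not $\pi_1$--injective, Proposition~\ref{loop} and Theorem~\ref{dehn} split that piece along a disc with essential boundary. This decreases $\sum(2-\chi(Y_i))^2$, summed over the boundary components of all pieces. So we may assume that $Y$ is $\pi_1$--injective.

\emph{Spheres.} Consider the graph of groups $G\backslash T$. Each group $\pi_1(Y_i)$ is finite or one--ended, and so fixes a vertex of $T$. Hence any set of edges whose groups have order at most two determines a splitting of $(K,Y)$ along spheres and projective planes. Here $K'$ consists of Eilenberg--Mac\,Lane spaces for the complementary subgraphs, and $Y'$ is $Y$ together with two copies of $\Sigma$.

Split along the spheres belonging to the trivial edge groups, using Theorem~\ref{split}. We may then assume that all edge groups are nontrivial. If an edge group lies in $\ker\omega$, then by Lemma~\ref{torsion} the adjacent vertex groups are finite and lie in $\ker\omega$. As the graph is connected, one of the following holds.
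\begin{itemize}
\item[(A)] All vertex groups are finite subgroups of $\ker\omega$.
\item[(B)] All edge groups and all finite vertex groups are generated by orientation reversing involutions.
\end{itemize}

In case (A), $G$ is virtually free and $Y$ consists of spheres. Since the edge groups are nontrivial, $G$ is freely indecomposable and is not $\Z$. By Lemma~\ref{torsion}(a) it is not $\Z\oplus\Z/2$. Hillman \cite{HIndec} proved that an indecomposable $\PD^3$--complex whose group is virtually free, but neither $\Z$ nor $\Z\oplus\Z/2$, is orientable. So the piece is of type (1).

\emph{Projective planes.} In case (B), repeatedly contract edges which join a finite vertex to a different vertex. Then either all vertex groups are one--ended, or there is a single vertex, with group $\Z/2$. We claim that the splitting along the projective planes belonging to all remaining edges is admissible.

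If not, by Observation~\ref{adjust} we may choose $\tilde\mu$ with some $z_j=0$. For any $M$, the triple $(W,K',Y)$ gives an exact sequence
\[ H^1(K',Y;M)\xrightarrow{i_1^*-i_0^*}H^1(\Sigma;M)\stackrel{\delta}{\longrightarrow}H^2(W,Y;M). \]
For $\alpha\in H^1(\Sigma_j;M)$, the class $\delta\alpha\cap\tilde\mu$ is the image of $\pm\alpha\cap z_j=0$. By (ii), $\delta\alpha=0$. So $H^1(\Sigma_j;M)$ lies in the image of $i_1^*-i_0^*$.

If there is a single vertex with group $\Z/2$, this fails for $M=\F_2$, because then $i_0^*=i_1^*$. If the vertex groups $G_v$ are one--ended, let $C=\pi_1(\Sigma_j)$ and $M=\Ind_C^G\Zw$. Then $H^1(\Sigma_j;M)$ contains $H^1(C;\Zw)=\Z/2$. On the other hand there is an exact sequence $0\to M\to\La\to\Z[G/C]\to0$, and $H^0(G_v;\Z[G/C])=0=H^1(G_v;\La)$. Hence $H^1(K';M)=0$, again a contradiction.

This proves the claim. By Theorem~\ref{split} we may now assume that $G$ is one--ended or is generated by an orientation reversing involution. Cap off the boundary spheres.

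Suppose that $G=\Z/2$. Then $Y$ consists of projective planes, and $H^r(X,Y;\mathbb Q^\omega)=0$ for $r\leq1$. By duality $X$ is rationally acyclic, so $\chi(Y)=2\chi(X)=2$ and $Y$ has two components. Since $H_3(G;\Zw)=0$, the class $\mu$ is determined by its boundary. By Observation~\ref{algebraic} and Theorem~\ref{class}, the piece is $\RP^2\times[0,1]$.

Suppose that $G$ is one--ended. By duality, $H_3(X;\La)=0$ and $H_i(X,Y;\La)=0$ for $i=2,3$. So $H_2(\widetilde Y)\to H_2(\widetilde X)$ is an isomorphism, and capping off the spheres of $\widetilde Y$ makes $\widetilde X$ contractible. The group $\ker\omega$ permutes these spheres freely. Hence the piece is of type (3).
\end{proof}

\begin{corollary}\label{wellbuilt}
A $\PD^3$--pair whose fundamental group has no orientation reversing involution is obtained, by forming interior connected sums and attaching $1$--handles, from $\PD^3$--complexes, $3$--balls and aspherical $\PD^3$--pairs with $\pi_1$--injective boundary.
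\end{corollary}

\begin{proof}
No projective planes occur, so the capped pieces of type (3) are themselves aspherical. By Theorem~\ref{class}, a pair with $k$ boundary spheres is the interior connected sum of the capped pair with $k$ balls. Regluing along a sphere therefore forms a connected sum, either of two pieces or of one piece with an $S^2$--bundle over $S^1$. Regluing along a disc attaches a $1$--handle.
\end{proof}

\section{Virtually Free Fundamental Groups}

In this section $Y=\emptyset$ and $\omega=1$. We check (ii) one prime at a time. The reduction to normalisers is a sharpened form, for these groups, of Brown's description of Farrell cohomology in rank one \cite[X.7]{Brown}.

\begin{proof}[Proof of Theorem~\ref{vfree}]
The conditions are necessary by Lemma~\ref{torsion}. Assume that they hold. The group $G$ acts cocompactly on a tree $T$ with finite stabilisers, and its homology and cohomology commute with localisation. So it suffices to examine (ii) for $k[G]$--modules $M$, where $k=\Z_{(p)}$ and $p$ is any prime. If $G$ has no $p$--torsion, then $H^i(G;M)=H_i(G;M)=0$ for $i\geq2$, and there is nothing to check.

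Otherwise, let $\Omega=\coprod_{p_j=p}G/N_j$ be the set of subgroups of order $p$, and put $\Delta=\ker(k[\Omega]\to k)$. We claim that $\Delta$ is projective over $k[G]$.

A nontrivial finite $p$--subgroup $S$ of $G$ has periodic cohomology, so it has just one subgroup $C$ of order $p$. If a nontrivial element of $S$ normalises $C'\in\Omega$, then so does $C$. Then $CC'$ is a finite $p$--group, and hence $C'=C$. Thus $S$ fixes one point of $\Omega$ and permutes the others freely, so $\Delta$ is free over $k[S]$. It follows that $\Delta$ is projective over every finite subgroup. Tensoring with the chain complex of $T$ shows that $\Delta$ has projective dimension at most one, so $\Ext^1(\Delta,-)$ is right exact. For a free $k[G]$--module $\Phi$ there is an exact sequence
\[ \textstyle\bigoplus_j H^1(N_j;\Phi)\to\Ext^1(\Delta,\Phi)\to H^2(G;\Phi). \]
Its outer terms vanish, because the groups $N_j$ and the stabilisers of $T$ are finite. Hence $\Ext^1(\Delta,-)=0$, which proves the claim.

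Consequently the maps
\[ H^i(G;M)\to\bigoplus_{p_j=p}H^i(N_j;M),\qquad \bigoplus_{p_j=p}H_i(N_j;M)\to H_i(G;M) \]
are bijective for $i\geq2$. For $i=1$, the first is surjective and the second is injective. This gives the formula for $H_3(G;\Z)$.

Let $\mu$ have components $\mu_j$. By naturality, $\cap\mu$ is the composite of the first map, the sum of the maps $\cap\mu_j$, and the second map. A generator of $H_3(N_j;\Z)=\hH^{-4}(N_j;\Z)$ is a unit of the Tate cohomology ring \cite[VI.9]{Brown}. So if each $\mu_j$ generates its summand, the maps $\cap\mu_j\colon H^i(N_j;M)\to H_{3-i}(N_j;M)$ are bijective for $i=1,2$. Then (ii) holds, and $\mu$ is realised by Theorem~\ref{real}.

Conversely, if $\mu$ is realised, then $\cap\mu_j$ is injective on $H^2(N_j;M)$ for all $k[G]$--modules $M$. By passing to induced modules, the same holds for all $k[N_j]$--modules. For a second syzygy $M$ of $k$, the group $H^2(N_j;M)$ is cyclic of order the $p$--part of $|N_j|$. So $\mu_j$ has this order, and is a generator.
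\end{proof}

\begin{example}\label{six}
Let $D_{10}$ be the dihedral group of order $10$, and put
\[ G=G_1*_{\Z/6}G_2,\qquad G_1=D_{10}\times\Z/3,\quad G_2=SL(2,3). \]
Both factors have period $4$. Up to conjugacy, $G$ has one subgroup of each of the orders $2$, $3$ and $5$.

The involution in $\Z/6$ is central in $G_2$ and fixes exactly one of the five cosets in $G_1/(\Z/6)$. Its fixed set in the Bass--Serre tree is therefore a star with four edges, and its normaliser is $G_2$. The subgroup of order $3$ in $\Z/6$ is central in $G_1$ and fixes exactly one of the four cosets in $G_2/(\Z/6)$. Its fixed set is a star with five edges, and its normaliser is $G_1$. The subgroup of order $5$ fixes a single vertex and has normaliser $G_1$.

By Theorem~\ref{vfree}, $H_3(G;\Z)\cong\Z/8\oplus\Z/3\oplus\Z/5$, and every generator of this group is realised. Since $G$ is not a proper free product, we obtain indecomposable orientable $\PD^3$--complexes with edge group $\Z/6$.
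\end{example}

\end{document}
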